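# Continuous Formality for Generalized Complex Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify Gualtieri's deformation DGLA of a generalized complex manifold with a continuous Hochschild DGLA. For structures of constant type, stable structures and a class of non-commutative deformations, the algebra is an explicit curved Fréchet dg-algebra over $\mathbb C$. This includes the Dolbeault algebra of any complex manifold with any $B$-field, for which the equivalence was conjectured by Antweiler. We also show that the linear term of the equivalence cannot in general be the HKR map. For an arbitrary generalized complex manifold we obtain the equivalence after adjoining and inverting a formal parameter.

## 1 Introduction

Kontsevich's formality theorem [K] compares polyvector fields with polydifferential Hochschild cochains. Antweiler [A] works instead with the complex $\mathrm{HC}_{\rm cont}$ of continuous cochains, which is defined for every curved Fréchet dg-algebra and allows non-local deformations. The main theorem of [A] identifies $\mathrm{HC}_{\rm cont}$ of the Dolbeault algebra $\mathcal A(X)$ with Gualtieri's DGLA [G], which governs the deformations of $X$ as a generalized complex manifold. The same is proved there for the curved algebra $\mathcal A_B=(\mathcal A(X),\bar\partial,B)$ when $X$ is compact Kähler, by showing that $B$ then affects neither side. The case of general $X$ is left as a conjecture.

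We prove this equivalence and extend it beyond complex manifolds. A generalized complex structure is given by its $i$-eigenbundle $L$, and $\mathfrak g(L)$ denotes its deformation DGLA. As in [A], the Courant bracket is not twisted by a 3-form.

**Theorem.** *Let $(M,L)$ be a generalized complex manifold, not necessarily compact. There is an $L_\infty$-quasi-isomorphism*
$$\mathfrak g(L)\simeq \mathrm{HC}_{\rm cont}(\mathcal A)$$
*in each of the following cases.*

1. *$L$ is defined by a complex structure and any $\bar\partial$-closed $(0,2)$-form $B$, and $\mathcal A=\mathcal A_B$.*
2. *$L=L(E,\epsilon)$ has constant type, and $\mathcal A=(\Gamma(\Lambda E^*),d_E,\epsilon)$.*
3. *$L$ is stable, with divisor $D$ and logarithmic form $\sigma$, and $\mathcal A=(\Omega(\log D),d,\sigma)$.*
4. *$L$ is the transform of a structure as in (1), invariant under a free torus action, by a Diophantine bivector $\theta$, and $\mathcal A$ is the $\theta$-deformation of $\mathcal A_B$.*

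*For arbitrary $L$, there is a curved Fréchet $A_\infty$-algebra $\mathcal A_t$ over $\mathbb C[[t]]$ with*
$$\mathfrak g(L)((t))\simeq \mathrm{HC}_{\rm cont}(\mathcal A_t/\mathbb C[[t]])[t^{-1}].$$

Both the theorem and the conjecture in [A] are worded as saying that the HKR map itself extends to an $L_\infty$-morphism. This needs amending: it fails for $B=0$ on the product of a K3 surface with $\mathbb P^1$. In case (1) our linear term is the HKR map plus terms of lower arity.

### 1.1 Outline and statement of the results

Section 2 proves continuous formality for the curved Chevalley–Eilenberg algebra of any complex Lie algebroid (Theorem 2.3.2). It then introduces *thickenings*, which present a Dirac structure by a formal Poisson structure on a vector bundle.

Section 3 treats the four cases in turn (Theorems 3.1.1, 3.2.1, 3.3.1 and 3.4.1) and then the general one (Theorem 3.5.1). The counterexample is Proposition 3.1.2. The appendix proves that every Dirac structure has a thickening.

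### 1.2 Relations to other work

Polydifferential formality for graded manifolds is due to Cattaneo–Felder [CF], and for dg-manifolds to Liao–Stiénon–Xu [LSX]. Uncurved foliation algebras are treated in [CXX]. The continuous HKR theorem for smooth functions goes back to Connes [Co] and Pflaum [P], and our use of sheaves follows [A].

The closest result to cases (1) and (2) is the formality theorem for gerbes of Bressler–Gorokhovsky–Nest–Tsygan [BGNT], which concerns algebroid stacks and local cochains on jets. In case (3), the description of $\mathfrak g(L)$ is due to Cavalcanti–Gualtieri [CG1], and we supply the Hochschild side. The products in case (4) are Rieffel's [R]. On tori they give the generalized Dolbeault algebras of [ACHRW], which we treat without a Diophantine condition.

Ševera [S] quantized formal deformations of regular Dirac structures. In constant type, our thickening is a variant of the embeddings of Gotay and Cattaneo–Zambon [CZ]. The passage from a formal Poisson structure to a curved $A_\infty$-algebra is that of [CF].

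## 2 Continuous cochains and Dirac structures

### 2.1 Notations and conventions

Manifolds are connected and second countable. Functions and tensors are complex valued, and $TM$ is the complexified tangent bundle. We put $V((t))=V[[t]][t^{-1}]$ in each degree.

Let $W\to Y$ be a complex vector bundle and $A=\Gamma(\Lambda W)$, with $W$ in degree 1. A $k$-linear cochain or a $k$-vector field has *arity* $k$. If its internal degree is $j$, we give it degree $j+k-1$.

Let $\mathcal X=\bigoplus_k\mathcal X^k$ be the sheaf of polyvector fields of the graded algebra $A$, and put $\mathfrak X(A)=\Gamma(\mathcal X)$. For $r,s\ne0$, multiplication by $r^{k-1}s^n$ in arity $k$ and degree $n$ preserves the Schouten bracket. We call these automorphisms *rescalings*.

Let $\mathcal C^k(U)$ be the space of continuous $k$-linear maps from $A$ to $A(U)=\Gamma(U,\Lambda W)$. Put $\mathcal C=\bigoplus_k\mathcal C^k$. Both sums are taken in sheaves, so global sections have locally bounded arity. By the description of continuous maps out of a product in [A, Appendix], this is exactly the condition defining the continuous Hochschild complex. Thus
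$$\mathrm{HC}_{\rm cont}(A,d,B)=\big(\Gamma(\mathcal C),\ b+[d,-]+[B,-]\big),$$
where $b=[\mu,-]$ and $\mu$ is the product.

**Lemma 2.1.1.** *Let $\mathcal K=\bigoplus_{k\ge k_0}\mathcal K^k$ be a sum of graded sheaves of $C^\infty$-modules on a manifold, with a $\mathbb C$-linear differential $D=D_++D'$. Suppose that $D_+$ raises $k$ by exactly $s$, that $D'$ raises it by less than $s$, and that $D_+$ is exact on stalks. Then $\Gamma(\mathcal K)$ is acyclic.*

*Proof.* A germ of a $D$-cocycle has finitely many components. The top one is $D_+$-closed, hence equal to some $D_+e$, and subtracting $De$ lowers the top index. By induction $D$ is exact on stalks. Since $\mathcal K$ is fine, the cocycle sheaves satisfy $H^1(\mathcal Z^n)=H^{1+j}(\mathcal Z^{n-j})$. This vanishes for large $j$. ∎

The complex in [A] consists of normalized cochains. The usual normalizing homotopies for $b$ insert units, so they are continuous and local. By the lemma, normalized cochains form a quasi-isomorphic sub-DGLA, and we may work with all cochains.

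### 2.2 The continuous HKR theorem

**Lemma 2.2.1.** *Let $\psi$ be a continuous endomorphism of a graded Fréchet algebra, and let $\chi$ be an element of degree 0 with $a\chi=\chi\psi(a)$ for all $a$. For a cochain $c$ with values in a bimodule $N$, put*
$$(h_\chi c)(a_1,\dots,a_{k-1})=\sum_{i=0}^{k-1}(-1)^ic(a_1,\dots,a_i,\chi,\psi a_{i+1},\dots,\psi a_{k-1}).$$
*Regard $h_\chi c$ as taking values in $N_\psi$, where the right action is twisted by $\psi$. Then*
$$(bh_\chi+h_\chi b)c=\chi\cdot(c\circ\psi^{\otimes k})-c\cdot\chi .$$

*Proof.* In $h_\chi bc$, each term containing $a_i\chi$ cancels the term containing $\chi\psi(a_i)$. The terms in which $\chi$ is a separate argument of $c$ cancel $bh_\chi c$. The two displayed terms remain. ∎

**Proposition 2.2.2.** *The HKR map $(\mathcal X,0)\to(\mathcal C,b)$ is a quasi-isomorphism on stalks.*

*Proof.* Let $V\cong\mathbb R^n$ be a chart on which $W$ has a frame $\xi_1,\dots,\xi_r$, and let $U\Subset V$. Choose $\eta\in C_c^\infty(V,\mathbb R)$ equal to 1 near $\bar U$. The formula
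$$\varphi(f(x)\xi^I)=f(\eta(x)x)\,\eta^{|I|}\xi^I$$
defines a continuous homomorphism $\varphi:A(V)\to A$.

Let $\psi$ be either composite of $\varphi$ with the restriction $A\to A(V)$. Choose $\chi$ equal to 1 on $U$ and supported where $\eta=1$. Lemma 2.2.1 shows that $\psi^*$ is homotopic to the identity on cochains with values in $A(U)$. We may therefore replace $A$ by $A(V)$.

The algebra $A(V)$ is a completed tensor product of copies of $C^\infty(\mathbb R)$ and $\Lambda[\xi]$. Each factor has a free bimodule resolution with differential $z\otimes1-1\otimes z$, where $z$ is the coordinate. For $C^\infty(\mathbb R)$ it has two terms and splits continuously by Hadamard's lemma. For $\Lambda[\xi]$ it is infinite, with finite-dimensional terms.

The tensor product of these resolutions is a continuously split free resolution of $A(V)$. Its antisymmetrization map to the bar resolution is therefore a homotopy equivalence. Taking bimodule maps into $A(U)$ gives the spaces $\mathcal X^k(U)$ with zero differential. The HKR map is a section of the resulting comparison map. ∎

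### 2.3 Formality for curved algebras

We use the following form of polydifferential formality.

**Theorem 2.3.1** ([K], [D], [CF], [LSX]). *A torsion-free connection on the graded manifold with function algebra $A$ determines an $L_\infty$-morphism $\mathcal U$ from $\mathcal X$ to the sheaf of polydifferential cochains. Its components are multidifferential operators, $\mathcal U_1$ is the HKR map, and:*

1. *on arguments of arities $k_1,\dots,k_n$, the value of $\mathcal U_n$ has arity $\sum k_i-2(n-1)$;*
2. *for $n\geq2$, $\mathcal U_n$ vanishes when all arguments have arity at most 1;*
3. *$\mathcal U$ commutes with automorphisms preserving the connection.*

The three properties are read off from the construction $\mathcal U=P\circ\Psi\circ\tau$. Here $\tau$ is the strict inclusion into the Fedosov resolution, on either side. The morphism $\Psi$ is Kontsevich's fibrewise morphism twisted by the Fedosov connection, and $P$ is the left inverse of $\tau$ given by homotopy transfer. All three are natural and preserve internal degree, which gives (1) and (3). By (1), property (2) concerns only a pair of vector fields. It holds because $\Psi$ is strict on vector fields and $P\circ\tau=\mathrm{id}$.

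**Theorem 2.3.2.** *Let $d$ be a derivation of $A$ of degree 1 with $d^2=0$, and let $B\in A^2$ be closed. There is an $L_\infty$-quasi-isomorphism*
$$(\mathfrak X(A),[d+B,-])\to\mathrm{HC}_{\rm cont}(A,d,B)$$
*whose linear term is the HKR map plus terms that lower arity. The same holds for $\mathbb Z/2$-gradings, with $d$ odd and $B$ even.*

*Proof.* Twist $\mathcal U$ by the Maurer–Cartan element $\gamma=d+B$:
$$\mathcal U^\gamma_n=\sum_{l\ge0}\frac1{l!}\,\mathcal U_{n+l}(\gamma,\dots,\gamma,-,\dots,-).$$
By (1), each insertion of $\gamma$ lowers the arity, so the sums are locally finite. By (2), the image of $\gamma$ is again $d+B$. Polydifferential cochains are continuous, so we obtain an $L_\infty$-morphism with the stated source, target and linear term.

In the cone of $\mathcal U_1^\gamma$, give $\mathcal C^k$ index $k$ and $\mathcal X^k$ index $k-1$. The part of the differential that raises the index is the differential of the cone in Proposition 2.2.2. Lemma 2.1.1 completes the proof. ∎

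### 2.4 Deformations of Dirac structures

Equip $TM\oplus T^*M$ with the pairing $\langle v+\xi,w+\eta\rangle=\xi(w)+\eta(v)$ and the Dorfman bracket. Sections act on functions through their vector parts. A *Dirac structure* is an involutive Lagrangian subbundle $L$. It is generalized complex if $L\cap\bar L=0$.

A Lagrangian complement $L'\cong L^*$ makes $\Gamma(\Lambda L^*)[1]$ into an $L_\infty$-algebra $\mathfrak g(L,L')$. Its differential is $d_L$. Its other brackets are multiderivations $\ell_2,\ell_3$, determined up to fixed signs by
$$\ell_2(a,f)=a(f),\qquad \ell_2(a,a')=\mathrm{pr}_{L'}[a,a'],\qquad \ell_3(a,a',a'')=\langle[a,a'],a''\rangle$$
for sections $a,a',a''$ of $L'$. Gualtieri's DGLA is $\mathfrak g(L,\bar L)$. If $L$ is the graph of a Poisson bivector $\pi$, then $\mathfrak g(L,TM)$ is the DGLA of polyvector fields with differential $[\pi,-]$.

**Theorem 2.4.1** (Gualtieri–Matviichuk–Scott [GMS]). *Let $L''$ be a second Lagrangian complement, the graph over $L'$ of $\beta\in\Gamma(\Lambda^2L)$. There is a canonical $L_\infty$-isomorphism $\mathfrak g(L,L')\to\mathfrak g(L,L'')$. Its linear term is the identity, and its components are tensors polynomial in $\beta$.*

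We therefore write $\mathfrak g(L)$ when the complement does not matter. Let $q:Y\to M$ be a submersion with vertical bundle $V$. Choose a horizontal distribution and write $(v+\xi)^h=v^h+q^*\xi$. The pullback Dirac structure is $q^!L=L^h\oplus V$, and $L'^h\oplus V^*$ is a complement.

**Lemma 2.4.2.** *For these complements, $q^*:\mathfrak g(L)\to\mathfrak g(q^!L)$ is a strict morphism. It is a quasi-isomorphism if every fibre of $q$ has the rational homology of a point.*

*Proof.* The projection $q^!L\to L$ is a Lie algebroid morphism, so $q^*$ is a chain map. The difference $[a^h,a'^h]-[a,a']^h$ is a vertical vector field. It contributes to neither $\ell_2$ nor $\ell_3$, which proves strictness.

Filter by the degree in $L^*$. The associated graded target is $\Gamma(\Lambda L^*)\otimes_{C^\infty(M)}\Omega_{Y/M}$ with the relative de Rham differential. For a submersion with connected acyclic fibres, the complex $\Omega_{Y/M}$ of global relative forms resolves $C^\infty(M)$ [Bu]. The claim follows since $\Gamma(\Lambda L^*)$ is projective. ∎

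### 2.5 Thickenings

On a complex vector bundle $p:W\to Y$ we use tensors in $dx,dy,\partial_x,\partial_y$. Their coefficients are smooth in the base coordinates $x$, and are locally polynomials, or else formal power series, in the linear fibre coordinates $y$. Local identities between such tensors can be checked in a trivialization with $y$ real. The *weight* of a tensor is its eigenvalue for the Euler field $\mathcal E=\sum y^a\partial_{y^a}$.

The Fourier transform of [CF] identifies the graded Lie algebra of polynomial polyvector fields on $W$ with $\mathfrak X(A)$, where $A=\Gamma(\Lambda W)$. Up to signs it is given by $\partial_{y^a}\mapsto\xi_a$ and $y^a\mapsto\partial/\partial\xi_a$. A bivector of weight $k-2$ becomes an element of arity $k$.

**Definition 2.5.1.** A *thickening* of a Dirac structure $L$ on $M$ consists of:

- a submersion $q:Y\to M$ whose fibres have the rational homology of a point;
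- a complex vector bundle $p:W\to Y$;
- a closed polynomial 2-form $\Omega$ on $W$.

We require that
$$L_W=e^\Omega p^!q^!L=\{v+\xi+\iota_v\Omega: v+\xi\in p^!q^!L\}$$
meet $TW$ trivially along the zero section.

Then $L_W$ is the graph of a formal Poisson bivector $\pi=\sum_{k\ge0}\pi_k$, with $\pi_k$ of weight $k-2$. Decomposing $[\pi,\pi]=0$ by weight shows that
$$\Pi=\sum_{k\geq 0} t^{k+1}\pi_k\in t\,\mathfrak X(A)[[t]]$$
satisfies $[\Pi,\Pi]=0$.

**Proposition 2.5.2.** *A thickening gives a $\mathbb C((t))$-linear $L_\infty$-quasi-isomorphism*
$$\mathfrak g(L)((t))\to(\mathfrak X(A)((t)),[\Pi,-]).$$
*If $\pi$ is polynomial, it also gives an $L_\infty$-quasi-isomorphism $\mathfrak g(L)\to(\mathfrak X(A),[\pi,-])$.*

*Proof.* By Lemma 2.4.2 we may replace $L$ by $q^!L$. Choose a linear connection on $W$, and let $\mathfrak p$ be the polynomial part of $\mathfrak g(p^!L)$ for the resulting complement. Its brackets have weight zero, and $p^*$ is a strict isomorphism of $\mathfrak g(L)$ onto its weight zero part. Since $\mathcal E$ is a section of $p^!L$, the weight operator equals $[d,\iota_{\mathcal E}]$. Hence $p^*:\mathfrak g(L)\to\mathfrak p$ is a quasi-isomorphism.

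The map $e^\Omega$ preserves the pairing and the bracket. Apply it, and then change the complement to $TW$ by Theorem 2.4.1. This can be done near the zero section in each trivialization. The formulas are tensorial, so their Taylor expansions glue. We obtain an $L_\infty$-isomorphism $F$ from the formal completion of $\mathfrak p$ to the formal polyvector fields with differential $[\pi,-]$.

The tensor $\beta$ used here is computed from $\Omega$ and from the projection $v+\xi\mapsto\pi(\xi)+\xi$ onto $L_W$. If $\pi$ is polynomial, then so are all $F_n$ and $F_1^{-1}$. This proves the second assertion.

In general, write $F_n=\sum_wF_{n,w}$ with $F_{n,w}$ polynomial of weight $w$. For fixed $n$ the weights are bounded below, because $F_n$ is a section of a tensor bundle of finite rank. Thus $\sum_wt^wF_{n,w}$ is defined on $\mathfrak p((t))$, and $F_1^{-1}$ can be treated in the same way. The $L_\infty$-relations hold weight by weight. Hence these operators form an $L_\infty$-isomorphism
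$$\mathfrak p((t))\to(\mathfrak X(A)((t)),[t^{-3}\Pi,-]).$$
Finally, rescale by $t^{3n}$ in degree $n$. ∎

## 3 Continuous formality theorems for generalized complex manifolds

### 3.1 Twisted Dolbeault algebra

Let $X$ be a complex manifold and $B$ a $\bar\partial$-closed $(0,2)$-form. The associated generalized complex structure is
$$L_B=\{v+\iota_vB:v\in T^{0,1}\}\oplus (T^{1,0})^*.$$
For the complement $L'=T^{1,0}\oplus(T^{0,1})^*$, the algebra $\mathfrak g(L_B,L')$ is
$$\mathrm{PV}_B=\big(\mathcal A^{0,*}(\Lambda T^{1,0}),\ \bar\partial+[B,-]\big)$$
with the Schouten bracket. Indeed, $L_B$ is the deformation of $L_0$ by the Maurer–Cartan element $B\in\Gamma(\Lambda^2L')$.

**Theorem 3.1.1.** *For all $X$ and $B$ there is an $L_\infty$-quasi-isomorphism*
$$\mathfrak g(L_B,\bar L_B)\to\mathrm{HC}_{\rm cont}(\mathcal A_B)$$
*whose linear term is the HKR map plus terms that lower arity.*

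*Proof.* By Theorem 2.4.1 we may replace the source by $\mathrm{PV}_B$. Vector fields of type $(1,0)$ act on the coefficients of $(0,*)$-forms in holomorphic charts. This embeds $\mathrm{PV}_B$ as a sub-DGLA of $(\mathfrak X(\mathcal A(X)),[\bar\partial+B,-])$.

In a chart, the larger algebra is obtained from the smaller by freely adjoining $\partial/\partial(d\bar z_i)$ and $\partial/\partial\bar z_i$. The operator $[\bar\partial,-]$ sends the first of these to the second, up to sign. So the inclusion is a local quasi-isomorphism for $[\bar\partial,-]$. Since $[B,-]$ lowers arity, Lemma 2.1.1 applies to the quotient. Now compose with Theorem 2.3.2. ∎

For the cup product, the HKR map is known to require a Todd correction. Taking a product with $\mathbb P^1$ transfers this phenomenon to the bracket.

**Proposition 3.1.2.** *Let $S$ be a projective K3 surface, $X=S\times\mathbb P^1$ and $B=0$. The HKR map does not preserve the Lie bracket on cohomology. Hence it is not the linear term of any $L_\infty$-morphism.*

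*Proof.* By Calaque–Van den Bergh [CV], $I=\mathrm{HKR}\circ\iota_{\mathrm{td}^{1/2}}$ is a Lie isomorphism from $H^*(X,\Lambda T^{1,0})$ to the hypercohomology of holomorphic polydifferential operators. The Dolbeault complex of these operators is a sub-DGLA of $\mathrm{HC}_{\rm cont}(\mathcal A(X))$. It is quasi-isomorphic to the whole, because the HKR maps into both are quasi-isomorphisms.

Let $\sigma\neq0$ be a holomorphic bivector on $S$. Let $u,v$ be holomorphic vector fields on $\mathbb P^1$ with $[u,v]\ne0$. We have $\mathrm{td}_S^{1/2}=1+c_2/24$ with $c_2\ne0$. Thus $\beta=\iota_{c_2/24}\sigma$ is a nonzero element of $H^2(S,\mathcal O)$.

Contraction with $c_1(\mathbb P^1)$ kills $u$ and $v$, since $H^1(\mathbb P^1,\mathcal O)=0$. Therefore $\mathrm{HKR}(\sigma u)=I((\sigma-\beta)u)$, and likewise for $v$. Using $u\wedge v=0$ and $\sigma^2=\beta^2=0$, we get
$$[\mathrm{HKR}(\sigma u),\mathrm{HKR}(\sigma v)]=\pm I\big((\sigma-\beta)^2[u,v]\big)=\mp2\,I(\sigma\beta\,[u,v]).$$
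This is nonzero because $\sigma$ trivializes $\Lambda^2T^{1,0}S$. On the other hand, $[\sigma u,\sigma v]=\pm\sigma^2[u,v]=0$. ∎

**Example 3.1.3.** Outside the compact Kähler case, $B$ can change the cohomology. Take $X=S\times\mathbb C$ and $B=z\bar\omega$, where $\omega\ne0$ is a holomorphic 2-form on $S$. Then $H^1(X,\mathcal O)=0$, and $[B,-]$ is injective from $H^0(X,T^{1,0})=\mathcal O(\mathbb C)\partial_z$ to $H^2(X,\mathcal O)$. So $\mathrm{HH}^1_{\rm cont}(\mathcal A_B)=0$, whereas $\mathrm{HH}^1_{\rm cont}(\mathcal A(X))$ is infinite-dimensional.

### 3.2 Structures of constant type

If the projection $E\subset TM$ of a Dirac structure has constant rank, then $E$ is involutive and the structure is
$$L(E,\epsilon)=\{v+\xi:v\in E,\ \xi|_E=\iota_v\epsilon\}$$
for a $d_E$-closed $\epsilon\in\Gamma(\Lambda^2E^*)$ [G].

**Theorem 3.2.1.** *For every such Dirac structure,*
$$\mathfrak g(L(E,\epsilon))\simeq\mathrm{HC}_{\rm cont}(\Gamma(\Lambda E^*),d_E,\epsilon).$$

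*Proof.* Take $Y=M$ and $W=E^*$, and choose a projection $j:TM\to E$. Let $\Omega=d\alpha$, where $\alpha_y(v)=y(j\,p_*v)$. Then $L_W=L(\tilde E,\varpi)$, with $\tilde E=p_*^{-1}E$ and $\varpi=p^*\epsilon+\Omega|_{\tilde E}$.

In a frame $e_a$ of $E$ with $[e_a,e_b]=c_{ab}^ce_c$, we have
$$\varpi=dy_a\wedge e^a+\tfrac12(\epsilon_{ab}-c^c_{ab}y_c)\,e^a\wedge e^b .$$
This form is nondegenerate, so we have a thickening. Up to an overall sign, its Poisson bracket is
$$\{f,g\}=0,\qquad\{y_a,f\}=e_a(f),\qquad\{y_a,y_b\}=c_{ab}^cy_c-\epsilon_{ab}$$
for functions $f,g$ on $M$. Thus $\pi$ is polynomial, with Fourier transform $\pm d_E\pm\epsilon$. A rescaling removes the signs. Apply Proposition 2.5.2 and Theorem 2.3.2. ∎

For $\epsilon=0$, the choices $E=0$, $T^{0,1}$ and $TM$ give the algebra of smooth functions, the Dolbeault algebra and the de Rham algebra treated in [A].

### 3.3 Stable structures

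A generalized complex structure is *stable* if its canonical section of the anticanonical bundle vanishes transversally. Let $D$ be the zero locus, along which the type jumps. Near $D$ there are coordinates $w,\bar w,x_3,\dots,x_n$ in which the section is $w$. The algebra $\Omega(\log D)$ is freely generated over the smooth functions by $\xi=dw/w$, $d\bar w$ and the $dx_i$.

Cavalcanti and Gualtieri show that $L$ is determined by a closed form $\sigma\in\Omega^2(\log D)$. They also show that $\mathfrak g(L)$ is $L_\infty$-quasi-isomorphic to $\Omega(\log D)[1]$ with the zero bracket [CG1, §4.2].

**Theorem 3.3.1.** *If $L$ is stable, then $\mathfrak g(L)\simeq\mathrm{HC}_{\rm cont}(\Omega(\log D),d,\sigma)$.*

*Proof.* Put $A=\Omega(\log D)$. The arity zero part of $\mathfrak X(A)$ is the abelian DGLA $A[1]$. By Theorem 2.3.2 and Lemma 2.1.1, it suffices to show that $(\mathcal X^k,[d,-])$ is locally acyclic for $k\ge1$.

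For $u=\bar w,x_3,\dots,x_n$, the generators $\partial/\partial(du)$ and $\partial/\partial u$ cancel as in Theorem 3.1.1. Away from $D$, all generators cancel in this way. Near $D$ we are left with
$$A\,\partial_\xi^k\oplus A\,\partial_\xi^{k-1}\partial_w,\qquad [d,\partial_\xi]=w\partial_w,\quad [d,\partial_w]=-\xi\partial_w .$$
Up to a shift, this is the cone of a nonzero multiple of the inclusion $A\to w^{-1}A$. The Lie derivative along $w\partial_w$ is null-homotopic on $w^{-1}A/A$ by Cartan's formula. It acts there as $-1$, since
$$w\partial_w(w^{-1}f)=-w^{-1}f+\partial_wf.$$
So the cone is acyclic. ∎

### 3.4 Non-commutative Dolbeault algebras

Let a compact real torus $\mathsf T$ with Lie algebra $\mathfrak t$ act freely on $X$ by biholomorphisms preserving $B$. Let $\theta\in\Lambda^2\mathfrak t$ be real. For forms $a,a'$ of $\mathsf T$-weights $\lambda,\nu\in\mathfrak t^*$, put
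$$a\star a'=e^{\frac i2\theta(\lambda,\nu)}a\wedge a'.$$
Fourier coefficients decay rapidly, so this defines a curved Fréchet dg-algebra $\mathcal A_{\theta,B}=(\mathcal A(X),\star,\bar\partial,B)$. Its product is in general non-local.

Let $e^\theta(v+\xi)=v+\theta(\xi)+\xi$. This is a real orthogonal map, and it preserves the bracket of invariant sections (compare [CG2]). The latter follows from the skew symmetry of $\theta$ and the identities
$$[a,fv]=a(f)v+f\,d\langle a,v\rangle,\qquad [fv,a]=-a(f)v+\langle a,v\rangle df,$$
$$\langle[a,a'],v\rangle=a\langle a',v\rangle-a'\langle a,v\rangle,$$
valid for invariant $a,a',f$ and $v\in\mathfrak t$. Hence $L_{\theta,B}=e^\theta L_B$ is a generalized complex structure.

Fix a basis $\nu_1,\dots,\nu_r$ of the weight lattice. We call $\theta$ *Diophantine* if there are $c,N>0$ with
$$\sum_j|e^{i\theta(\lambda,\nu_j)}-1|\ge c|\lambda|^{-N}\quad\text{for all weights }\lambda\ne0 .$$
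For $r\ge2$ this holds for almost every $\theta$. Such a condition already occurs in Connes' computation for the non-commutative torus [Co].

**Theorem 3.4.1.** *Suppose that $\theta$ is Diophantine, or that $X=\mathsf T$ is a complex torus and $\theta$ is arbitrary. Then*
$$\mathfrak g(L_{\theta,B})\simeq\mathrm{HC}_{\rm cont}(\mathcal A_{\theta,B}).$$

*Proof.* Averaging over $\mathsf T$ splits each side into an invariant sub-DGLA and a complementary subcomplex. We compare the former and show that the latter are acyclic.

*Invariant parts.* Given an invariant cochain, multiply its value on arguments of weights $\lambda_1,\dots,\lambda_k$ by $\exp(\frac i2\sum_{j<l}\theta(\lambda_j,\lambda_l))$. This operation is invertible, preserves continuity, commutes with insertions and sends $\wedge$ to $\star$. It gives the last isomorphism in
$$\mathfrak g(L_{\theta,B})^{\mathsf T}\cong\mathfrak g(L_B)^{\mathsf T}\simeq\mathrm{HC}_{\rm cont}(\mathcal A_B)^{\mathsf T}\cong\mathrm{HC}_{\rm cont}(\mathcal A_{\theta,B})^{\mathsf T}.$$
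The first isomorphism is induced by $e^\theta$. The middle map comes from Theorem 3.1.1 with an invariant connection. Its linear term commutes with averaging, so it is a quasi-isomorphism on invariants.

*The Hochschild complement, for Diophantine $\theta$.* Powers of the Laplacian of $\mathsf T$ take continuous cochains to continuous cochains. So the Fourier components of a cochain decay rapidly, and multipliers of polynomial growth in the weight act on cochains.

Fix $\nu=\nu_j$. Since the action is free, functions of weight $\nu$ are the sections of a line bundle on $X/\mathsf T$. Choose finitely many of them, $u_l$, with $\sum|u_l|^2=1$. Let $\psi$ multiply forms of weight $\lambda$ by $e^{i\theta(\lambda,\nu)}$. Then
$$a\star u_l=u_l\star\psi(a),\qquad \psi(a)\star\bar u_l=\bar u_l\star a.$$
By Lemma 2.2.1, the invariant operator $H_jc=\sum_l(h_{u_l}c)\star\bar u_l$ satisfies
$$[b,H_j]c=\psi^{-1}\circ c\circ\psi^{\otimes k}-c .$$
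On cochains of weight $\lambda$ this is multiplication by $\delta_j=e^{-i\theta(\lambda,\nu_j)}-1$. The multipliers $\bar\delta_j/\sum_l|\delta_l|^2$ grow polynomially. Combining the $H_j$ with these coefficients contracts the complement for $b$. Lemma 2.1.1, applied on $X/\mathsf T$, gives acyclicity for the full differential.

*The geometric complement, for Diophantine $\theta$.* Use $e^\theta$ to identify the underlying space with that of $\mathrm{PV}_B$. Let $v_\lambda$ be the vector field of $\theta(\lambda,-)\in\mathfrak t$. In weight $\lambda$ the differential is
$$\bar\partial+[B,-]\pm i\langle v_\lambda,-\rangle\wedge ,$$
as one checks on functions and on invariant forms. Its only term raising arity is $\pm i\,v_\lambda^{1,0}\wedge$.

The field $v_\lambda^{1,0}$ vanishes nowhere. Contraction with its dual for an invariant Hermitian metric, divided by $|v_\lambda^{1,0}|^2$, gives a contracting homotopy for this term. On compact sets, this homotopy and all its derivatives are $O(|\theta(\lambda,-)|^{-1})=O(|\lambda|^N)$. We may therefore sum over $\lambda\neq0$ and apply Lemma 2.1.1.

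*Complex tori.* Here the geometric complex in weight $\lambda$ is the Koszul complex of $\lambda|_{L_{\theta,B}}$. This covector has norm at least $c|\lambda|$, because $\lambda$ is real and $L_{\theta,B}\cap\bar L_{\theta,B}=0$. So the geometric complement is acyclic.

Let $\bar v_j$ be a basis of $\mathfrak t^{0,1}$. Each $\iota_{\bar v_j}$ is a derivation of $\star$. Its total Hochschild differential is the Lie derivative along $\bar v_j$ plus the 0-cochain $\pm\iota_{\bar v_j}B$. Thus $[\iota_{\bar v_j},-]$ is a null-homotopy of an operator which, in weight $\lambda$, equals $i\lambda(\bar v_j)$ plus a term lowering arity. Since $\sum_j|\lambda(\bar v_j)|^2\geq c|\lambda|^2$, a combination with bounded multipliers is a null-homotopy of the identity plus a term lowering arity. This operator is invertible, so the Hochschild complement is acyclic too. ∎

**Example 3.4.2.** On the Hopf surface $(\mathbb C^2\setminus0)/(z\sim2z)$, the maps $z\mapsto e^s(e^{i\phi}z_1,e^{-i\phi}z_2)$ form a free action of a 2-torus. The structure $L_{\theta,0}$ comes from a multiple of the Poisson bivector $z_1z_2\,\partial_1\wedge\partial_2$. For $\theta\ne0$ it changes type along two elliptic curves.

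### 3.5 Arbitrary generalized complex manifolds

Given a thickening of $L$, put $A=\Gamma(Y,\Lambda W)$ and
$$m=\mu+\sum_{n\ge1}\frac1{n!}\,\mathcal U_n(\Pi,\dots,\Pi).$$
The sum converges $t$-adically and $[m,m]=0$. Thus $\mathcal A_t=(A[[t]],m)$ is a curved Fréchet $A_\infty$-algebra. Its complex of continuous $\mathbb C[[t]]$-multilinear cochains is
$$\mathrm{HC}_{\rm cont}(\mathcal A_t/\mathbb C[[t]])=(\Gamma(\mathcal C)[[t]],[m,-]),$$
since the finiteness condition of [A] now means locally bounded arity modulo each power of $t$.

For the thickening of §3.2 we have $m=\mu\pm t^2d_E\pm t\epsilon$. Up to signs, setting $t=1$ then recovers the algebra of Theorem 3.2.1, and in particular the Dolbeault algebra.

**Theorem 3.5.1.** *Every complex Dirac structure $L$ has a thickening. For every thickening there is a $\mathbb C((t))$-linear $L_\infty$-quasi-isomorphism*
$$\mathfrak g(L)((t))\to\mathrm{HC}_{\rm cont}(\mathcal A_t/\mathbb C[[t]])[t^{-1}].$$

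*Proof.* Existence is Theorem A.4. Twisting $\mathcal U$ by $\Pi$ gives an $L_\infty$-morphism
$$(\mathfrak X(A)[[t]],[\Pi,-])\to(\Gamma(\mathcal C)[[t]],[m,-]).$$
Modulo $t$ its linear term is the HKR map, a quasi-isomorphism by Theorem 2.3.2 with $d=B=0$. Solving order by order in $t$ shows that its cone is acyclic. Invert $t$ and compose with Proposition 2.5.2. ∎

### 3.6 Outlook

One would like to remove $t$ from Theorem 3.5.1 for every generalized complex manifold. We have done so only for the classes in §§3.1–3.4. We make no claim that the series $m$ converges in general, or that $\mathcal A_t$ is independent of the thickening. Courant brackets twisted by a non-exact 3-form are also not covered.

## Appendix A. Existence of thickenings

Let $T$ be a complex vector bundle on a space $Z$. We call a Lagrangian subbundle $L\subset T\oplus T^*$ *admissible* if there are a vector bundle $W$ and a skew form $\omega$ on $T\oplus W$ such that, in every fibre,
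$$\iota_{(v,w)}\omega|_W=0\quad\text{and}\quad v+\iota_{(v,w)}\omega|_T\in L\qquad\Longrightarrow\qquad(v,w)=0. \tag{$*$}$$
This is a skew analogue of a generating function in symplectic topology. Part (4) below imitates the Chaperon–Sikorav argument for homotopy invariance.

**Lemma A.1.**

1. *Pullbacks and direct sums of admissible bundles are admissible. If $L\oplus T'^*$ is admissible for $T\oplus T'$, then so is $L$.*
2. *For any subbundle $E\subset T$, the bundle $E\oplus\mathrm{Ann}\,E$ is admissible.*
3. *If $T=T_1\oplus T_2$, admissibility is unchanged when the roles of $T_1$ and $T_1^*$ are exchanged. In $(*)$ one can always arrange that $\omega$ vanishes on $\Lambda^2T$.*
4. *For $Z$ compact and $T$ trivial, admissibility is preserved by homotopies of $L$ and by constant orthogonal transformations.*
5. *For $Z$ compact and $T$ trivial, $L\oplus L$ is always admissible.*

*Proof.* (1) Pull back, add or restrict the forms.

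(2) Take $W=E^*$ and a projection $j:T\to E$. Put $\omega((v,w),(v',w'))=w(jv')-w'(jv)$.

(3) Replace $T$ by $T_1^*\oplus T_2$ and $W$ by $T_1\oplus W$. Add to $\omega$ the form $s'(v_1)-s(v_1')$ on $T_1^*\oplus T_1$. The new hypotheses in $(*)$ are the old ones together with $s=\iota_{(v,w)}\omega|_{T_1}$, so $(*)$ still holds. When $T_1=T$, the new form vanishes on the new bundle $T$. Performing this exchange twice proves the second claim.

(4) Admissibility is clearly preserved by automorphisms of $T$ and by shears $e^\alpha$ with $\alpha\in\Gamma(\Lambda^2T^*)$. By (3) it is preserved by shears $e^\beta$ with $\beta\in\Gamma(\Lambda^2T)$. Every orthogonal automorphism uniformly close to the identity is a product of these three kinds. By compactness, the ends of a homotopy differ by finitely many such automorphisms. Finally, the exchange of one coordinate reaches the other component of the orthogonal group.

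(5) The subspaces $\{(a,\pm ia)\}$ are complementary constant Lagrangians in $(T\oplus T^*)^{\oplus2}$. The bundle $L\oplus L$ is the sum of its intersections with them. After a constant orthogonal transformation it is therefore of the form (2). ∎

Let $G_n=SO(2n)/U(n)$ be the component of the Lagrangian Grassmannian of $\mathbb C^n\oplus(\mathbb C^n)^*$ that contains $(\mathbb C^n)^*$. Let $G_\infty=SO/U$ be the union of the $G_n$, where we stabilize by adding cotangent directions. It is simply connected and has finitely generated homotopy groups. Below, *acyclic* means having the rational homology of a point.

**Lemma A.2.** *There is a fibration $\mathcal F\to G_n$ whose fibre is connected with finite homotopy groups, and which has the following property. If $Z$ is compact and $Z\to G_n$ lifts to $\mathcal F$, then the tautological Lagrangian is admissible on $Z$.*

*Proof.* Define $\delta:G_\infty\to G_\infty$ by $L\mapsto L\oplus L$, placing the two copies in the odd and even coordinates. On homotopy groups, $\delta$ is the sum of the maps induced by the two coordinate inclusions. At each finite stage these differ from the standard inclusion by an element of a connected general linear group fixing the base point. So $\delta$ induces multiplication by 2.

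The homotopy fibre of $\delta$ is therefore connected with finite homotopy groups. Replace $\delta$ by a Hurewicz fibration and restrict it to $G_n$. A lift of $Z$ gives a homotopy, in some finite stage, from the stabilized Lagrangian to a double. Apply parts (5), (4) and (1) of Lemma A.1. ∎

**Lemma A.3.** *For some $N$ there is an open set $Y_n\subset G_n\times\mathbb R^N$, with acyclic fibres over $G_n$, on which the tautological Lagrangian is admissible with smooth $W$ and $\omega$.*

*Proof.* We first record an extension property. Let $F$ be connected with finite homotopy groups, and let $K'$ be a compact polyhedron. Then any map $K'\to F$ extends to a compact acyclic polyhedron containing $K'$.

Indeed, attaching finitely many cells to $K'$ in each dimension gives a CW model of $F$, which is acyclic by Serre's finiteness theorem. Take its $d$-skeleton for some $d>\max(\dim K',0)$. Add a set of its $(d+1)$-cells whose boundaries form a basis of the rational $d$-cycles. This finite complex is acyclic, and is homotopy equivalent to a polyhedron relative to $K'$.

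Now triangulate $G_n$. For a closed simplex $\Delta$, let $\mathcal S(\Delta)$ be the space of sections of $\mathcal F$ over $\Delta$. It is homotopy equivalent to the fibre. By descending induction on $\dim\Delta$, we construct compact acyclic polyhedra $K_\Delta$ and maps $K_\Delta\to\mathcal S(\Delta)$. They will satisfy $K_{\Delta'}\subset K_\Delta$ for $\Delta\subset\Delta'$, compatibly with restriction of sections.

At the step $\Delta$, apply the extension property to $\bigcup_{\Delta'\supsetneq\Delta}K_{\Delta'}$, using new cells for the extension. The maps on this union agree on overlaps. This is because each cell is created at a unique step, and all later maps on that cell are restrictions of the one chosen then.

Embed the union of all $K_\Delta$ as a polyhedron in $\mathbb R^N$. The compact set
$$Z=\bigcup_\Delta\Delta\times K_\Delta$$
lifts to $\mathcal F$ by evaluation of sections. Lemma A.2 provides $W$ and $\omega$ on $Z$. Condition $(*)$ is open, so after extension and smoothing it holds on a neighbourhood $O$ of $Z$.

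Let $x_v$ be the barycentric coordinates on $G_n$, and put
$$U_\Delta=\{x:x_v<\varepsilon\text{ for all vertices }v\notin\Delta\}.$$
Let $N_\Delta$ be the open $\varepsilon$-neighbourhood of $K_\Delta$. For small $\varepsilon$, each $N_\Delta$ is homotopy equivalent to $K_\Delta$, and
$$Y_n=\bigcup_\Delta U_\Delta\times N_\Delta$$
lies in $O$. The vertices with $x_v\ge\varepsilon$ span a nonempty simplex $\Delta(x)$, and $x\in U_\Delta$ exactly when $\Delta\supset\Delta(x)$. So the fibre of $Y_n$ over $x$ is $N_{\Delta(x)}$, which is acyclic. ∎

**Theorem A.4.** *Every complex Dirac structure has a thickening.*

*Proof.* Choose $T'$ with $TM\oplus T'$ trivial of rank $n$. Then $L\oplus T'^*$ defines a smooth map from $M$ to one component of the Lagrangian Grassmannian. By Lemma A.1(3) we may assume that this component is $G_n$.

Pull back $Y_n$ to obtain a submersion $q:Y\to M$ with acyclic fibres. By Lemma A.1(1), $q^*L$ is admissible. By parts (1) and (2), so is $q^!L=L^h\oplus V$. By part (3), we may choose smooth $W$ and $\omega$ with $\omega$ vanishing on $\Lambda^2TY$.

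Write $\omega=\omega_1+\omega_2$, where $\omega_j$ has $j$ arguments in $W$. Using a linear connection, regard $\omega_j$ as a 2-form of weight $j$ on the total space of $W$. Put
$$\Omega=-d\,\iota_{\mathcal E}\big(\omega_1+\tfrac12\omega_2\big).$$
This form is closed and polynomial. By Cartan's formula it equals $-\omega$ along the zero section. There, a vector $(v,w)$ lies in $e^\Omega p^!q^!L$ exactly when it satisfies the two hypotheses of $(*)$ for $q^!L$. Hence $L_W\cap TW=0$ along the zero section. ∎
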